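\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bn}{\mathbf{n}}

\title[The 1-swap terms for modular coefficients]{A short proof of the 1-swap formula for long Dirichlet polynomials with modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Conrey and Fazzari that evaluates, under the Generalized Lindel\"of Hypothesis, twisted averages of long Dirichlet polynomials over cusp forms of large weight. After an application of Selberg's identity, the 1-swap terms come from the modulus $c=1$ of the Petersson formula alone, and they appear directly in the predicted form. The average over the weight takes one summation by parts.
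\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

High moments of modular $L$-functions cannot yet be evaluated. Part of their conjectured structure can nevertheless be confirmed, by averaging Dirichlet polynomials in place of the $L$-functions. This note is about such averages in the weight aspect.

Let $H_k$ be the Hecke basis of the cusp forms of level $1$ and weight $k$. For $f\in H_k$, let $\lambda_f(n)$ be the normalized Hecke eigenvalues and $L_f(s)=\sum_n\lambda_f(n)n^{-s}$. A superscript $h$ on a sum over $H_k$ means that $f$ is counted with weight $\Gamma(k-1)(4\pi)^{1-k}\|f\|^{-2}$.

The eigenvalues are modelled as follows. Take independent angles $\theta_p\in[0,\pi]$, each with the Sato--Tate law $\frac2\pi\sin^2\theta\,d\theta$. With $U_m(\cos\theta)=\sin((m+1)\theta)/\sin\theta$, put
\[
Y(n)=\prod_pU_{\ord_p(n)}(\cos\theta_p),\qquad
[n_1,\dots,n_r]=\mathbb E\big(Y(n_1)\cdots Y(n_r)\big).
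\]
For a positive integer $l$ and a set of shifts $A=\{\alpha_1,\dots,\alpha_r\}$, define
\begin{equation}\label{defG}
G(s_1,\dots,s_r;l)=\sum_{n_1,\dots,n_r\ge1}\frac{[l,n_1,\dots,n_r]}{n_1^{s_1}\cdots n_r^{s_r}},
\qquad G_A(s;l)=G(s+\alpha_1,\dots,s+\alpha_r;l).
\end{equation}
Where the series diverges, its meromorphic continuation is meant. For $4\mid k$, the recipe of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predicts
\[
\sumh_{f\in H_k}\lambda_f(l)\prod_{\alpha\in A}L_f(\tfrac12+\alpha)\sim
\sum_{V\subset A}\Big(\frac k{4\pi}\Big)^{-2\sum_{\alpha\in V}\alpha}G_{A\smallsetminus V\cup V^-}(\tfrac12;l),
\]
where $V^-=\{-v:v\in V\}$. The terms with $|V|=j$ are the \emph{$j$-swap terms}. According to Conrey and Keating \cite{CK}, when the product is replaced by a Dirichlet polynomial, these terms enter one value of $j$ at a time as the length grows. Conrey and Fazzari \cite[Theorem 1.1]{CF} confirmed this for $j\le1$, on average over $k$. They assume the Generalized Lindel\"of Hypothesis (GLH), which says that $L(\frac12+it,\chi)\ll_\eta(q(1+|t|))^\eta$ for all Dirichlet characters $\chi$ modulo $q$ and all $\eta>0$.

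To state their theorem, fix a smooth function $h$ of compact support in $(0,\infty)$ with $H=\int h\neq0$, and write
\[
\langle a_k\rangle=\frac4{HK}\sum_{k\equiv0\,(4)}h\Big(\frac{k-1}K\Big)a_k .
\]
Fix also a smooth function $\psi$ supported in $(0,1)$. Its Mellin transform $\tilde\psi$ is entire and decays rapidly in vertical strips. We write $V_z=\{v+z:v\in V\}$ and $V_z^-=(V_z)^-$.

\begin{thm}\label{thm}
Assume GLH, and fix $r\ge1$ and $\varepsilon>0$. As $K\to\infty$, uniformly for $X>0$, $l\in\mathbb N$ and shifts $\alpha_1,\dots,\alpha_r\ll(\log K)^{-1}$, we have
\begin{multline}\label{main}
\bigg\langle\,\sumh_{f\in H_k}\lambda_f(l)\sum_{n_1,\dots,n_r\ge1}\psi\Big(\frac{n_1\cdots n_r}X\Big)\prod_{i=1}^r\frac{\lambda_f(n_i)}{n_i^{1/2+\alpha_i}}\bigg\rangle\\
=\bigg\langle\frac1{2\pi i}\int_{(\varepsilon)}\tilde\psi(z)X^z\sum_{\substack{V\subset A\\|V|\le1}}\Big(\frac k{4\pi}\Big)^{-2\sum_{\alpha\in V}(\alpha+z)}G_{A_z\smallsetminus V_z\cup V_z^-}(\tfrac12;l)\,dz\bigg\rangle\\
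+O\bigg(\frac{(Xl)^{1/2+\varepsilon}}{K^2}\bigg).
\end{multline}
\end{thm}

The integral is the same on every line $\Re z>\max|\alpha_i|$ (see Section \ref{S2}). Applying the theorem with $3r\varepsilon$ in place of $\varepsilon$ therefore gives the statement of \cite{CF}, whose error term is $O((XlK)^{3r\varepsilon}\sqrt{Xl}/K^2)$. The range of interest is $K^2<Xl<K^4$, but our proof needs no relation between $X$, $l$ and $K$.

Analogous theorems are due to Baluyot and Turnage-Butterbaugh \cite{BTB} for primitive Dirichlet characters and to Conrey and Rodgers \cite{CR} for quadratic characters. In those papers, as in \cite{CF}, the off-diagonal main terms first appear in an unfamiliar shape, and a substantial calculation is needed to match them with the recipe. In \cite{CF}, which contains the only earlier proof of Theorem \ref{thm} known to us, they are series of Ramanujan sums over all moduli. The matching is then done prime by prime, through a long identity for Chebyshev polynomials.

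We keep the outline of \cite{CF}: linearize the product of eigenvalues, apply the Petersson formula, pass to Dirichlet characters, and shift a contour. The main change is that nothing has to be matched. By Selberg's identity, the Kloosterman term attached to $\lambda_f(l)\lambda_f(n_1)\cdots\lambda_f(n_r)$ does not depend on how this product is split in two. To bound the term, we split off $\lambda_f(l)$, as in \cite{CF}. To find the residue belonging to $\alpha_1$, we split off $\lambda_f(n_1)$ instead. Since $n_1\mapsto S(n_1,m;c)$ has mean zero for $c>1$, only $c=1$ survives, and what remains is the series \eqref{defG} itself.

Two further changes shorten the estimates. A telescoping identity for gamma factors replaces the asymptotic formula of Iwaniec, Luo and Sarnak \cite[Proposition 8.1]{ILS} for averages of Bessel functions, so that no sum has to be truncated or completed. Parseval's identity replaces the evaluation of Gauss sums.

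The individual tools are known. The Mellin--Barnes form of the Petersson formula is standard in work on first moments, for instance \cite{BF,Bettin}. For $r=1$, the pole at $c=1$ is the familiar source of the second main term in level one (see \cite[Section 3]{BF}); our argument reduces the residue for general $r$ to this case. Computing a residue where a series converges and then continuing it analytically is usual practice with multiple Dirichlet series. It was used by Diaconu, Goldfeld and Hoffstein \cite{DGH}, and by Baluyot and \v Cech \cite{BC} to recover the terms of the recipe in other families.

Section \ref{S2} treats the one Euler product that we need, and Section \ref{S3} the average over $k$. In Section \ref{S4} we continue and bound the Kloosterman series, using GLH. In Section \ref{S5} we find its residues and deduce the theorem. Throughout, $\eta$ is an arbitrarily small positive number, not always the same. Implied constants may depend on $r,h,\psi,\varepsilon,\eta$ and on other parameters declared to be fixed.

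\section{Products of modular coefficients}\label{S2}

We abbreviate $\bn=(n_1,\dots,n_r)$, $\bs=(s_1,\dots,s_r)$ and $\bn^{\bs}=n_1^{s_1}\cdots n_r^{s_r}$.

The polynomials $U_a$ are orthonormal for the Sato--Tate measure. They satisfy $|U_a(\cos\theta)|\le a+1$ and $U_aU_b=\sum_{j=0}^{\min(a,b)}U_{a+b-2j}$. Hence the $Y(n)$ are orthonormal, $|Y(n)|$ is at most the divisor function $\tau(n)$, and
\begin{equation}\label{hecke}
Y(m)Y(n)=\sum_{d\mid(m,n)}Y(mn/d^2).
\end{equation}
Iterating \eqref{hecke} expresses $\prod_iY(n_i)$ as a combination of the $Y(m)$ with $m\mid n_1\cdots n_r$, and orthonormality identifies the coefficients. The $\lambda_f(n)$ also satisfy \eqref{hecke}, so
\begin{equation}\label{linear}
\prod_{i=1}^rY(n_i)=\sum_m[m,\bn]\,Y(m),\qquad
\prod_{i=1}^r\lambda_f(n_i)=\sum_m[m,\bn]\,\lambda_f(m).
\end{equation}
Since $\mathbb E|Y(l)Y(m)|\le1$, we also have
\begin{equation}\label{bracket}
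|[l,m,\bn]|\le\tau(n_1)\cdots\tau(n_r),\qquad [l,m,\bn]=0\quad\text{unless}\quad m\mid ln_1\cdots n_r .
\end{equation}

The next lemma is a variant of \cite[Lemmas 2.2 and 2.3]{CF}. It serves for both the main term and the error term.

\begin{lemma}\label{euler}
Let $r\ge0$, let $l,g\in\mathbb N$, and let $\chi$ be a Dirichlet character. Put $v=\max(0,-\Re w)$ and $\sigma=\min_i\Re s_i-v$. The series
\[
\mathcal F(\bs,w;l,g,\chi)=\sum_{m,\bn}\frac{[l,gm,\bn]\,\chi(m)}{(gm)^w\,\bn^{\bs}}
\]
converges absolutely for $\sigma>1$. It equals $B(\bs,w)\prod_{i}L(s_i+w,\chi)$, where $B$ is holomorphic for $\sigma>\frac12$. For fixed $\delta>0$ and $\sigma\ge\frac12+\delta$, we have $B\ll(gl)^\eta\,l^{v}$.
\end{lemma}

\begin{proof}
For $r=0$ (where $\sigma=\infty$) only $gm=l$ contributes, and the claim is clear. In general, independence of the $\theta_p$ gives an Euler product. With $\nu=\ord_p(l)$, the factor at $p$ is
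\[
\mathcal F_p=\sum_{\mu\ge\ord_p(g)}\ \sum_{e_1,\dots,e_r\ge0}
\frac{[p^\nu,p^\mu,p^{e_1},\dots,p^{e_r}]\,\chi(p^{\mu-\ord_p(g)})}{p^{\mu w+e_1s_1+\dots+e_rs_r}} .
\]
Group the terms by $N=e_1+\dots+e_r$. By \eqref{bracket}, only $\mu\le\nu+N$ occurs, and the terms with a given $N$ have total absolute value at most
\[
(\nu+1)(N+1)^{2r+1}p^{\nu v-N\sigma}.
\]
So, for $\sigma>\frac12$, the factor $\mathcal F_p$ is holomorphic and $O((\nu+1)p^{\nu v})$. If $p\nmid gl$, orthonormality evaluates the terms with $N\le1$, and
\[
\mathcal F_p=1+\sum_{i}\chi(p)p^{-s_i-w}+O(p^{-2\sigma}).
\]
As $|p^{-s_i-w}|\le p^{-\sigma}$, we get absolute convergence for $\sigma>1$. Moreover, $\mathcal F_p\prod_i(1-\chi(p)p^{-s_i-w})$ is $1+O(p^{-2\sigma})$ for $p\nmid gl$ and $O((\nu+1)p^{\nu v})$ for $p\mid gl$. The product of these factors is $B$, and the divisor bound finishes the proof.
\end{proof}

This gives the continuation of $G$ used in \eqref{main}. First, keep only $\mu=0$ in the proof, with $g=1$ and $w=0$. The factors at $p\nmid l$ become $1+O(p^{-2\sigma})$, so $G(\bs;l)$ converges absolutely when all $\Re s_i>\frac12$. This covers the 0-swap term.

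Next, take $g=1$ and $\chi=1$ in the lemma, with $r-1$ in place of $r$. We obtain
\begin{equation}\label{contG}
G(w,s_2,\dots,s_r;l)=B\cdot\prod_{i\ge2}\zeta(s_i+w)
\end{equation}
in the region where $\Re s_i>\frac12$ and $\Re(s_i+w)>\frac12$ for all $i\ge2$. Let $R_j(z)$ denote $G_{A_z\smallsetminus V_z\cup V_z^-}(\frac12;l)$ for $V=\{\alpha_j\}$. It is the value of the symmetric function $G$ at $w=\frac12-z-\alpha_j$ and $s_i=\frac12+z+\alpha_i$ for $i\ne j$. Therefore
\begin{equation}\label{Rj}
R_j(z)=B_j\prod_{i\ne j}\zeta(1+\alpha_i-\alpha_j),\qquad
B_j\ll l^\eta\max\big(1,l^{\Re(z+\alpha_j)-1/2}\big).
\end{equation}
Here $B_j$ is holomorphic in $z$ and in the shifts for $\max|\alpha_i|<\min(\Re z,\frac15)$. The bound is uniform as long as $\Re z-\max|\alpha_i|$ stays away from $0$.

\section{The trace formula and the average over the weight}\label{S3}

Let $S(m,n;c)=\sum_{xy\equiv1\,(c)}e((mx+ny)/c)$ be the Kloosterman sum. For $4\mid k$, the Petersson formula \cite[Proposition 14.5]{IK} reads
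\[
\sumh_{f\in H_k}\lambda_f(m)\lambda_f(n)=\delta_{m,n}+2\pi\sum_{c\ge1}\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).
\]
For $\frac{1-k}2<u<0$ and $x>0$ we have the absolutely convergent Mellin--Barnes integral \cite[\S6.5]{Watson}
\[
2\pi J_{k-1}(4\pi x)=\frac1{2\pi i}\int_{(u)}\gamma_k(w)x^{-2w}\,dw,\qquad
\gamma_k(w)=(2\pi)^{1-2w}\frac{\Gamma(\frac{k-1}2+w)}{\Gamma(\frac{k+1}2-w)}.
\]
By the trivial bound $|S(m,n;c)|\le c$, the series
\[
Z_w(m,n)=(mn)^{-w}\sum_{c\ge1}S(m,n;c)\,c^{2w-1}
\]
converges absolutely for $\Re w<-\frac12$. Hence, for $\frac{1-k}2<u<-\frac12$,
\begin{equation}\label{petersson}
\sumh_{f\in H_k}\lambda_f(m)\lambda_f(n)=\delta_{m,n}+\frac1{2\pi i}\int_{(u)}\gamma_k(w)Z_w(m,n)\,dw .
\end{equation}

\begin{lemma}\label{gamma}
Fix $u<-\frac12$ and let $K$ be large. On the line $\Re w=u$ we have
\begin{equation}\label{gammaA}
\langle\gamma_k(w)\rangle\ll K^{-2}|w|^{2u}.
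\end{equation}
For $k\asymp K$ and $u\le\Re w\le0$ we have
\begin{equation}\label{gammaB}
\gamma_k(w)=(k/4\pi)^{2w-1}+O\big(K^{-2}(1+|w|)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For bounded $\Re w$ and large $k$, Stirling's formula gives
\begin{equation}\label{stirling}
\gamma_k(w)\ll(k+|w|)^{2\Re w-1}.
\end{equation}
With $a=\frac{k-1}2$, the relation $\Gamma(x+1)=x\Gamma(x)$ gives
\begin{align*}
4\pi^2\big(\gamma_{k+2}(w+1)-\gamma_{k-2}(w+1)\big)
&=\big((a+w)(a+w+1)-(a-w)(a-w-1)\big)\gamma_k(w)\\
&=(k-1)(2w+1)\gamma_k(w).
\end{align*}
(This is the Mellin transform of the classical recurrence $J_{\nu-2}-J_{\nu+2}=4\nu(J_\nu(x)/x)'$.) Put $b(k)=h(\frac{k-1}K)/(k-1)$. Summation by parts yields
\[
\langle\gamma_k(w)\rangle=\frac{16\pi^2}{HK(2w+1)}\sum_{k\equiv0\,(4)}\big(b(k)-b(k+4)\big)\gamma_{k+2}(w+1).
\]
Only $k\asymp K$ contribute, and $b(k)-b(k+4)\ll K^{-2}$. By \eqref{stirling} the right side is $\ll K^{-2}|w|^{-1}(K+|w|)^{2u+1}$. Since $2u+1<0$, this proves \eqref{gammaA}.

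In the range of \eqref{gammaB}, both $\gamma_k(w)$ and $(k/4\pi)^{2w-1}$ are $O(1/k)$. This settles the case $|w|>\sqrt k$. For $|w|\le\sqrt k$, their ratio is $1+O((1+|w|)^2/k)$ by Stirling's formula.
\end{proof}

\section{The Kloosterman series}\label{S4}

In view of \eqref{linear} and \eqref{petersson}, the off-diagonal part of \eqref{main} is governed by
\begin{equation}\label{defZ}
\mathcal Z(\bs,w)=\sum_{m,\bn}\frac{[m,\bn]\,Z_w(m,l)}{\bn^{\bs}}
=l^{-w}\sum_{c\ge1}c^{2w-1}\sum_{m,\bn}\frac{[m,\bn]\,S(m,l;c)}{m^w\,\bn^{\bs}} .
\end{equation}
By Lemma \ref{euler}, this converges absolutely when $\Re w<-\frac12$ and all $\Re(s_i+w)>1$. It is symmetric in $s_1,\dots,s_r$.

\begin{lemma}\label{continuation}
Assume GLH. The function
\[
\mathcal Z^*(\bs,w)=\mathcal Z(\bs,w)\prod_{i=1}^r\Big(1-\frac1{s_i+w}\Big)
\]
extends holomorphically to the region where $\Re w<-\frac12$ and all $\Re(s_i+w)>\frac12$. Fix $u<-\frac12$ and $\delta>0$. If $\Re w=u$ and all $\Re(s_i+w)\ge\frac12+\delta$, then
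\[
\mathcal Z^*(\bs,w)\ll l^{-u}\prod_{i=1}^r|s_i+w|^\eta .
\]
\end{lemma}

\begin{proof}
Let $D_c$ be the inner sum on the right of \eqref{defZ}. If $c=gq$, the function $m\mapsto S(gm,l;c)$ has period $q$, so we can write
\[
S(gm,l;c)=\sum_{\chi\bmod q}a_{g,\chi}\,\chi(m)\qquad\text{for }(m,q)=1 .
\]
By Cauchy--Schwarz, followed by Parseval's identity for multiplicative and then for additive characters,
\[
\Big(\sum_{\chi}|a_{g,\chi}|\Big)^2\le\varphi(q)\sum_\chi|a_{g,\chi}|^2
=\sum_{\substack{m\bmod q\\(m,q)=1}}|S(gm,l;c)|^2
\le\sum_{m\bmod c}|S(m,l;c)|^2=c\,\varphi(c).
\]
Thus $\sum_\chi|a_{g,\chi}|\le c$. Sorting the terms of $D_c$ by $g=(m,c)$ gives
\[
D_c=\sum_{gq=c}\ \sum_{\chi\bmod q}a_{g,\chi}\,\mathcal F(\bs,w;1,g,\chi).
\]
The function $(1-1/s)L(s,\chi)$ is holomorphic for $\Re s\ge\frac12$. By GLH and the Phragm\'en--Lindel\"of principle, it is $O((q|s|)^\eta)$ there. Hence, by Lemma \ref{euler}, $D_c\prod_i(1-1/(s_i+w))$ is holomorphic in the stated region. It is $O(c^{1+\eta}\prod_i|s_i+w|^\eta)$ when all $\Re(s_i+w)\ge\frac12+\delta$. After multiplication by $c^{2w-1}$, the sum over $c$ converges locally uniformly for $\Re w<-\frac12$, and both claims follow.
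\end{proof}

\section{The residues and the 1-swap terms}\label{S5}

We need Selberg's identity
\begin{equation}\label{selberg}
S(m,n;c)=\sum_{d\mid(m,n,c)}d\,S(mn/d^2,1;c/d),
\end{equation}
of which Kuznetsov published the first proof. For completeness we recall the argument of Xi \cite{Xi}. Start from
\[
S(m,n;c)=\frac1c\sum_{a,x,y\bmod c}e\Big(\frac{mx+ny+a(1-xy)}c\Big),
\]
and write $a=db$, where $d\mid c$ and $b$ is a unit modulo $c/d$. The sum over $y$ forces $d\mid n$ and $x\equiv\bar b\,n/d\pmod{c/d}$. The sum over these $d$ values of $x$ forces $d\mid m$, and leaves $d\,e\big(\frac{b+\bar b\,mn/d^2}{c/d}\big)$. Summing over $b$ and $d$ gives \eqref{selberg}.

The following lemma is the main step. It says that the residue of $\mathcal Z$ at $s_1=1-w$ is $G$ with $s_1$ replaced by $1-s_1$.

\begin{lemma}\label{residue}
Assume GLH. If $\Re w<-\frac12$ and $\Re(s_i+w)>\frac12$ for all $i\ge2$, then
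\[
\mathcal Z^*\big((1-w,s_2,\dots,s_r),w\big)=G(w,s_2,\dots,s_r;l)\prod_{i\ge2}\Big(1-\frac1{s_i+w}\Big).
\]
\end{lemma}

\begin{proof}
Both sides are holomorphic in $s_2,\dots,s_r$, by Lemma \ref{continuation} and \eqref{contG}. We may therefore assume that $\Re(s_i+w)>1$ for $i\ge2$.

Inserting \eqref{selberg} in the definition of $Z_w$ gives
\[
Z_w(m,n)=\sum_{d\mid(m,n)}Z_w(mn/d^2,1).
\]
Compare this with \eqref{hecke}: the linear form that sends each $Y(n)$ to $Z_w(n,1)$ sends $Y(m)Y(n)$ to $Z_w(m,n)$. Apply this form to both sides of
\[
\big(Y(n_1)\cdots Y(n_r)\big)\cdot Y(l)=Y(n_1)\cdot\big(Y(l)Y(n_2)\cdots Y(n_r)\big),
\]
after expanding the products in parentheses by \eqref{linear}. We get
\[
\sum_m[m,n_1,\dots,n_r]\,Z_w(m,l)=\sum_m[l,m,n_2,\dots,n_r]\,Z_w(n_1,m).
\]
So, for $s_1=1-w+t$ with $0<t\le1$,
\begin{equation}\label{regroup}
t\,\mathcal Z(\bs,w)=\sum_{m,n_2,\dots,n_r}\frac{[l,m,n_2,\dots,n_r]}{m^w\,n_2^{s_2}\cdots n_r^{s_r}}\ \sum_{c\ge1}c^{2w-1}\bigg(t\sum_{n_1\ge1}\frac{S(n_1,m;c)}{n_1^{1+t}}\bigg).
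\end{equation}
The outer series is the one defining $G(w,s_2,\dots,s_r;l)$, and it converges absolutely by Lemma \ref{euler}. The expression in parentheses has absolute value at most $c\,t\,\zeta(1+t)\le2c$, and $\sum_cc^{2\Re w}<\infty$. This justifies the rearrangement, and it allows us to let $t\to0$ term by term.

The expression in parentheses tends to the mean value of its periodic coefficients, which is
\[
\frac1c\sum_{n\bmod c}S(n,m;c)=\begin{cases}1&\text{if }c=1,\\0&\text{if }c>1.\end{cases}
\]
Hence \eqref{regroup} tends to $G(w,s_2,\dots,s_r;l)$. Since $1-1/(s_1+w)=t/(1+t)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
Put
\[
\delta=\tfrac1{10}\min(\varepsilon,1),\qquad u=-\tfrac12-\varepsilon+2\delta<-\tfrac12,\qquad
\bs(z)=(\tfrac12+z+\alpha_i)_{1\le i\le r}.
\]
We prove \eqref{main} for all shifts with $|\alpha_i|\le\delta/r$. For large $K$ these include the shifts in the theorem.

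We first separate the shifts by the usual symmetry argument (compare \cite[Section 2.5]{CFKRS}). Let $\Delta$ be the left side of \eqref{main} minus the main term, as a function of the shifts. It is symmetric. By \eqref{Rj}, the product $\Delta\prod_{i<j}(\alpha_i-\alpha_j)$ is holomorphic on the polydisc $|\alpha_i|<2\delta$. This product is antisymmetric, so it vanishes on every hyperplane $\alpha_i=\alpha_j$, and hence $\Delta$ is itself holomorphic. (This also defines the main term when shifts coincide.) By the maximum principle in each variable, it suffices to bound $\Delta$ when $|\alpha_j|=j\delta/r$ for every $j$. From now on, therefore,
\[
|\alpha_j|\le\delta,\qquad|\alpha_i-\alpha_j|\ge\delta/r\quad(i\ne j),
\]
and the zeta factors in \eqref{Rj} are $O(1)$.

By \eqref{linear}, \eqref{petersson} and Mellin inversion for $\psi$, the left side of \eqref{main} equals
\[
\frac{\langle1\rangle}{2\pi i}\int_{(2+\varepsilon)}\tilde\psi(z)X^zG(\bs(z);l)\,dz
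+\frac1{(2\pi i)^2}\int_{(u)}\langle\gamma_k(w)\rangle\int_{(2+\varepsilon)}\tilde\psi(z)X^z\mathcal Z(\bs(z),w)\,dz\,dw,
\]
with everything absolutely convergent. After moving its line to $\Re z=\varepsilon$, the first term is exactly the term $V=\emptyset$ of \eqref{main}.

In the second term we fix $w$ and move $z$ to the line $\Re z=\frac12+\varepsilon$, as Lemma \ref{continuation} permits. On this line $\frac12+\delta\le\Re(s_i+w)\le\frac12+3\delta\le\frac45$, so
\[
\mathcal Z(\bs(z),w)\ll l^{1/2+\varepsilon}|zw|^\eta .
\]
Choose $\eta$ with $2u+\eta<-1$. By \eqref{gammaA}, the new double integral is
\[
\ll\frac{(Xl)^{1/2+\varepsilon}}{K^2}\int_{(u)}|w|^{2u+\eta}\,|dw|\ll\frac{(Xl)^{1/2+\varepsilon}}{K^2}.
\]

The only poles that we cross are at the $r$ distinct points $z=\frac12-\alpha_j-w$, and they are at most simple. By Lemma \ref{residue} and symmetry, the residue of $\mathcal Z(\bs(z),w)$ at the $j$-th point is $R_j(z)$. Taking this $z$ as the variable of integration in place of $w$, we find that the $j$-th pole contributes
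\[
\frac1{2\pi i}\int_{(\frac12-u-\Re\alpha_j)}\tilde\psi(z)X^z\big\langle\gamma_k(\tfrac12-z-\alpha_j)\big\rangle R_j(z)\,dz .
\]
Move this line to $\Re z=\frac12+\varepsilon$. The argument of $\gamma_k$ stays in the strip of \eqref{gammaB}, and no pole is met. On the new line $R_j(z)\ll l^{1/2+\varepsilon}$ by \eqref{Rj}. So \eqref{gammaB} lets us replace $\gamma_k(\frac12-z-\alpha_j)$ by $(k/4\pi)^{-2(\alpha_j+z)}$, with an error $O((Xl)^{1/2+\varepsilon}K^{-2})$. Finally we move the line to $\Re z=\varepsilon$, again meeting no pole. The result is the term $V=\{\alpha_j\}$ of \eqref{main}, and the theorem is proved. \qed

\end{document}
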